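\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hil}{\mathrm{Hil}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\PMCG}{\mathrm{PMCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Finiteness Properties of Hilden Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Hil_n^g$ be the Hilden braid group of $n\geq 1$ trivial arcs in a
handlebody of genus $g$. We prove that $\Hil_n^g$ and its pure subgroup are
always finitely generated, which solves a problem of Bellingeri and Cattabriga.
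For $g\geq2$ we find the least number of generators of $\Hil_n^g$: it is $2g+1$
if $n=1$ and $2g+2$ otherwise. We also prove that $\Hil_n^g$ is finitely
presented if and only if $g\leq 1$. As a consequence, for $g\geq 2$ the genus
$g+1$ Goeritz group of a genus $g$ handlebody is not finitely presented.
\end{abstract}

\section{Introduction}

In \cite{Hil} Hilden gave finitely many generators for the group of mapping
classes of the $2n$-punctured sphere that extend over a trivial tangle in the
$3$-ball. Birman used them to describe when two braids have the same plat
closure \cite{B}, and finite presentations were later found by Tawn
\cite{T,T2} and by Brendle and Hatcher \cite{BH}. In \cite{BC} Bellingeri and
Cattabriga replaced the ball by a genus $g$ handlebody and defined the Hilden
braid group $\Hil_n^g$ and its pure subgroup $P\Hil_n^g$. Their main theorem
gives an infinite set of generators for $P\Hil_n^g$. They deduced finite
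generation for $g=1$ and left the case $g>1$ open. For a single arc, a positive
answer follows from work of Scharlemann \cite{S}, who showed that the
fundamental group of the space of unknotted arcs in a handlebody is generated
by $4g+1$ elements. Elements of $\Hil_n^g$ also occur in the Markov theorem for
generalized plats of Cattabriga and Gabrov\v{s}ek \cite{CG}. We know of no
earlier result on finite generation when $g,n\geq2$, or on finite
presentability when $g\geq 2$.

In this paper we settle both questions for all $g$ and $n$. We show that the
infinite family of meridian slides used in \cite{BC} can be replaced by $gn$ of
its members. We then generate $\Hil_n^g$ by $2g+2$ explicit elements, or $2g+1$
if $n=1$, and show that for $g\geq2$ fewer elements never suffice. Finite
generation is as far as one can go when $g\geq2$: the second rational homology
of $P\Hil_n^g$ has infinite dimension, so neither group is finitely presented.
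For $g=1$, instead, both groups are of type $F_\infty$, that is, they have
classifying spaces with finitely many cells in each dimension.

The paper has five more sections. Section~\ref{shadows} describes Hilden braid
groups by means of arcs on the boundary surface. Generators are found in
Section~\ref{generators} (Theorems~\ref{pure} and~\ref{full}); the plan of the
proof, surgery on disks followed by changes of meridian system, is the one used
for a single arc in \cite{S}. Sections~\ref{homology} and~\ref{torus} deal with
finite presentability for $g\geq2$ (Theorem~\ref{notfp}) and for $g=1$
(Theorem~\ref{genusone}). The application to Goeritz groups is in
Section~\ref{goeritz}.

\section{Hilden braid groups: shadows and bridge disks}\label{shadows}

We keep the notation of \cite{BC} and assume $g,n\geq1$. Let $\HH_g$ be an
oriented handlebody with boundary $\T_g$. Fix disjoint arcs $a_1,\ldots,a_n$
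inside a disk $D\subset\T_g$, with $a_i$ running from $P_{i,1}$ to $P_{i,2}$;
these $2n$ points are the punctures. Pushing the interiors of the $a_i$ into
$\HH_g$ gives a trivial system of arcs $\A_n=A_1\cup\cdots\cup A_n$. By a
\emph{meridian} we mean a simple closed curve on $\T_g$, possibly inessential,
that is null-homotopic in $\HH_g$; it bounds a disk by Dehn's lemma. A
\emph{meridian system} is a set of $g$ disjoint meridians with connected
complement. We fix one, $b_1,\ldots,b_g$, disjoint from $D$. Isotopies of closed
curves on $\T_g$ are allowed to cross the punctures.

Let $\MCG_{2n}(\T_g)$ be the mapping class group of the punctured surface,
$\PMCG_{2n}(\T_g)$ its pure subgroup, and
$\Omega\colon\MCG_{2n}(\T_g)\to\MCG(\T_g)$ the map that forgets the punctures.
The group $\ker\Omega$ is a quotient of the braid group $\B_{2n}(\T_g)$, and is
isomorphic to it if $g\geq2$ \cite{B2}. The \emph{Hilden braid group}
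$\Hil_n^g$ consists of the elements of $\ker\Omega$ that extend to a
homeomorphism of the pair $(\HH_g,\A_n)$. We put
$$K=\ker\Omega\cap\PMCG_{2n}(\T_g),\qquad P\Hil_n^g=\Hil_n^g\cap K .$$

An \emph{arc system} is an $n$-tuple $\bu=(u_1,\ldots,u_n)$ of disjoint arcs on
$\T_g$, with $u_i$ running from $P_{i,1}$ to $P_{i,2}$, taken up to isotopy
fixing the punctures. We write $\ba=(a_1,\ldots,a_n)$. We will often use the
following elementary fact.
\begin{quote}
$(*)$ In a connected surface without boundary, any ordered family of disjoint
oriented arcs can be carried to any other of the same finite size by a
compactly supported ambient isotopy.
\end{quote}
In particular $K$ acts transitively on arc systems. The stabilizer of $\ba$ in
$K$ is the framed pure braid group $FP_n(\T_g)$ considered in \cite{BC,BG}.

An arc system $\bu$ is a \emph{shadow system} if the curves $A_i\cup u_i$ bound
disjoint disks in $\HH_g$ that meet $\T_g$ only in the $u_i$. Two arc systems
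$\bu,\bu'$ differ by an \emph{$i$-move along $c$} if they have representatives
such that $u_j=u_j'$ for $j\neq i$, the arcs $u_i$ and $u_i'$ meet only at their
endpoints, and $c=u_i\cup u_i'$ is a meridian.

\begin{prop}\label{member}
\begin{itemize}
\item[(1)] An element of $\ker\Omega$ that permutes the arcs $a_i$ belongs to
$\Hil_n^g$.
\item[(2)] An element $h\in K$ belongs to $P\Hil_n^g$ if and only if $h(\ba)$ is
a shadow system.
\item[(3)] A move takes a shadow system to a shadow system.
\end{itemize}
\end{prop}

\begin{proof}
Let $\A(\bu)$ be obtained by pushing the interiors of disjoint arcs
$u_1,\ldots,u_n$ slightly into $\HH_g$. It is well defined up to isotopy rel
$\T_g$. An arc system $\bu$ is a shadow system exactly when $\A(\bu)$ is isotopic
to $\A_n$ rel $\T_g$: in one direction we isotope along the disks, and in the
other we transport the thin disks between $\bu$ and $\A(\bu)$. Every
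$h\in\ker\Omega$ extends to $\HH_g$, and any extension takes $\A_n=\A(\ba)$ to
$\A(h(\ba))$, up to isotopy rel $\T_g$. So $h\in\Hil_n^g$ if and only if
$\A(h(\ba))$ is isotopic to $\A_n$ rel $\T_g$. This gives (1) and (2).

For (3), let $E$ be a properly embedded disk bounded by $u_i\cup u_i'$. It misses
sufficiently small push-ins of the arcs $u_j$ with $j\neq i$. The push-ins of
$u_i$ and $u_i'$ can both be taken in $E$, where they are isotopic rel endpoints.
Hence $\A(\bu)$ and $\A(\bu')$ are isotopic.
\end{proof}

Take disjoint regular neighborhoods $N_i=\mathbb D^2\times[0,1]$ of the arcs
$A_i=\{0\}\times[0,1]$. The closure $V$ of their complement is a handlebody of
genus $g+n$. Let $e_i$ be the core of the annulus
$R_i=\partial\mathbb D^2\times[0,1]\subset\partial V$, and let
$e=e_1\cup\cdots\cup e_n$. A \emph{bridge disk of color $i$} is a properly
embedded disk in $V$ whose boundary meets $e$ transversally in a single point,
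lying on $e_i$. Such a disk is essential. After an isotopy it meets
$\bigcup_j R_j$ in one vertical segment of $R_i$. It then extends radially over
$N_i$ to a disk bounded by $A_i$ and by an arc of $\T_g$, called its
\emph{shadow}. Two isotopic curves in minimal position with respect to $e$ are
isotopic by an isotopy preserving $e$, so the isotopy class of the shadow depends
only on that of the disk.

Disjoint bridge disks have shadows with disjoint interiors. A \emph{complete
family} is a set of $n$ disjoint bridge disks, one of each color. By uniqueness
of regular neighborhoods, the shadows of complete families are precisely the
shadow systems. The next proposition is the usual outermost disk argument;
compare \cite[Section 3]{BC}, \cite[Section 3]{S} and
\cite[Proposition 3.1]{MZ}.

\begin{prop}\label{surgery}
Every finite set $\mathcal F$ of disjoint bridge disks is disjoint from some
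complete family. Any two shadow systems are connected by finitely many moves.
\end{prop}

\begin{proof}
Let $\mathcal E=\{E_1,\ldots,E_n\}$ be a complete family. Suppose that we replace
$E_i$ by a bridge disk of the same color disjoint from $\mathcal E$. Then the
shadow system changes by an $i$-move, because the old and the new shadow are both
homotopic to $A_i$. We claim that finitely many such replacements and isotopies
make $\mathcal E$ disjoint from $\mathcal F$.

Put $\mathcal E$ and $\mathcal F$ in general position, with no intersection point
on $e$. Since $V$ is irreducible, we can remove the circles of intersection. If
some disk of $\mathcal F$ still meets $\mathcal E$, it contains two disjoint
outermost subdisks, and one of them, $C$, misses $e$. The arc that cuts off $C$
lies in some $E_i$ and divides it into two halves. Glue $C$ to the half that
meets $e$, and push the result slightly off $E_i$ and $C$. We get a bridge disk
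of the same color as $E_i$, disjoint from $\mathcal E$, which meets $\mathcal F$
in fewer arcs than $E_i$ does. The claim follows by induction.

This proves the first statement. If $\mathcal F$ is itself complete, $n$ further
replacements turn $\mathcal E$ into $\mathcal F$, which proves the second.
\end{proof}

\section{Finite generation of $\Hil_n^g$}\label{generators}

We first list the elements that we need. Arrange the punctures in the order
$P_{1,1},P_{1,2},\ldots,P_{n,1},P_{n,2}$ along an arc of $D$ containing all the
$a_i$, and let $\sigma_1,\ldots,\sigma_{2n-1}$ be the corresponding half twists.

\begin{description}
\item[Intervals and exchanges] We put $\iota_i=\sigma_{2i-1}$ for $i\leq n$ and
$\lambda_j=\sigma_{2j}\sigma_{2j+1}\sigma_{2j-1}\sigma_{2j}$ for $j<n$. The
element $\iota_i$ reverses $a_i$. The element $\lambda_j$ exchanges the oriented
arcs $a_j$ and $a_{j+1}$, so $\iota_{j+1}=\lambda_j\iota_j\lambda_j^{-1}$. The
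$\lambda_j$ are obtained by doubling the strands of the Artin generators of
$\B_n$, so they satisfy the braid relations.

\item[Slides of endpoints] An \emph{$i$-annulus} is an embedded annulus
$U=(\mathbb R/\Z)\times[-2,2]$ in $\T_g$ that misses $a_j$ for $j\neq i$ and in
which $a_i=\{0\}\times[-1,1]$, with $P_{i,1}=(0,-1)$. Let
$f(t)=\max\{0,1-|t|\}$. We define
$$x_U(z,t)=(z+f(t+1),t),\qquad x'_U(z,t)=(z+f(t-1),t),$$
and extend these maps by the identity outside $U$. They are commuting elements of
$K$, which push $P_{i,1}$ and $P_{i,2}$, respectively, once around $U$. As for
the standard generators of the braid group of an annulus, we have
\begin{equation}\label{annulus}
x'_U=\iota_i^{\,\varepsilon}\,x_U\,\iota_i^{\,\varepsilon},
\end{equation}
where $\varepsilon=\pm1$ depends on the orientations.

\item[Slides of arcs] The product $x_Ux'_U$ fixes $\ba$ and carries the whole
arc $a_i$ once around $U$.
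\end{description}

By Proposition~\ref{member}(1), intervals, exchanges and arc slides belong to
$\Hil_n^g$, and $FP_n(\T_g)\subset P\Hil_n^g$. Every permutation of the punctures
that preserves the pairing is induced by a product of intervals and exchanges.
Hence $P\Hil_n^g$ has index $2^nn!$ in $\Hil_n^g$, and generates it together with
$\iota_1$ and the $\lambda_j$, as observed in \cite{BC}. Note also that, by
$(*)$, every simple closed curve of $\T_g$ is isotopic to the core of an
$i$-annulus.

\begin{prop}\label{endpoint}
Let $U$ be an $i$-annulus whose core is a meridian. Then $x_U(\ba)$ and
$x'_U(\ba)$ both differ from $\ba$ by an $i$-move along a curve isotopic to the
core. In particular $x_U,x'_U\in P\Hil_n^g$.
\end{prop}

\begin{proof}
The arcs $x_U(a_i)$ and $x'_U(a_i)$ are isotopic to the spirals
$\{((1\mp t)/2,t):|t|\leq1\}$. Each spiral meets $a_i$ only at its endpoints, and
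forms with it a curve going once around $U$. Now apply
Proposition~\ref{member}(2) and~(3).
\end{proof}

\begin{thm}\label{pure}
Let $g,n\geq1$. For $i=1,\ldots,n$ and $k=1,\ldots,g$ choose any $i$-annulus
$U_{i,k}$ with core isotopic to $b_k$, and put $x_{i,k}=x_{U_{i,k}}$. Then
$P\Hil_n^g$ is generated by $FP_n(\T_g)$ and the $gn$ elements $x_{i,k}$.
\end{thm}

\begin{proof}
Let $G\subset P\Hil_n^g$ be the subgroup generated by these elements. For
$h,h'\in K$ set
$$h(\ba)\sim h'(\ba)\quad\Longleftrightarrow\quad hG=h'G .$$
The group $K$ is transitive on arc systems and $G$ contains the stabilizer of
$\ba$. So $\sim$ is a well defined, $K$-invariant equivalence relation on arc
systems. We will prove that two systems that differ by a move are equivalent.
This suffices: if $h\in P\Hil_n^g$, then $h(\ba)\sim\ba$ by
Propositions~\ref{member}(2) and~\ref{surgery}, that is, $h\in G$. From now on
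$i$ is fixed.

\medskip\noindent
\emph{Step 1. If $\{\bu,\bu'\}$ and $\{\bv,\bv'\}$ are $i$-moves along isotopic
nonseparating curves $c$ and $d$, then an element of $K$ takes the first
unordered pair to the second.}

Take an ambient isotopy of $\T_g$ that carries $c$ to $d$. The space of ordered
pairs of distinct points of a circle is connected. So we can continue with an
isotopy that preserves $d$ and brings $P_{i,1}$ and $P_{i,2}$ back to their
initial positions. At this stage $\{u_i,u_i'\}$ has been taken to
$\{v_i,v_i'\}$. Since $\T_g\setminus d$ is connected, $(*)$ gives an isotopy
supported in it that takes the image of the oriented arc $u_j$ to $v_j$, for
every $j\neq i$. The resulting homeomorphism is the required element of $K$.

\medskip
Call a nonseparating meridian $c$ \emph{good} if some $i$-move along a curve
isotopic to $c$ joins equivalent systems. By Step~1, every such move then does.

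\medskip\noindent
\emph{Step 2. Every nonseparating meridian is good.}

Each $b_k$ is good, by Proposition~\ref{endpoint} and because $x_{i,k}\in G$.
Suppose that three nonseparating meridians $c_1,c_2,c_3$ bound a pair of pants in
$\T_g$, and that $c_1$ and $c_2$ are good. The pair of pants has a spine made of
three arcs $u,u',u''$ with the same two endpoints, such that $u\cup u'$,
$u'\cup u''$ and $u\cup u''$ are isotopic to $c_1$, $c_2$ and $c_3$. Apply $(*)$
to $u$ and to $n-1$ small arcs disjoint from the spine. In this way we may assume
that $u=a_i$ and that the spine misses $a_j$ for $j\neq i$. Let $\ba'$ and
$\ba''$ be obtained from $\ba$ by replacing $a_i$ with $u'$ and $u''$. Then
$\ba\sim\ba'$ because $c_1$ is good, and $\ba'\sim\ba''$ because $c_2$ is good.
Hence $\ba\sim\ba''$, and $c_3$ is good.

It follows that a handle slide takes a meridian system made of good curves to
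another such system. Every nonseparating meridian belongs to a meridian system,
and it is classical that any two meridian systems of a handlebody are related by
isotopies and handle slides (see for instance \cite[Section 2]{OS}). This proves
Step~2.

\medskip\noindent
\emph{Step 3. If $\bu$ and $\bu'$ differ by an $i$-move along a separating,
possibly inessential, curve $c$, then $\bu\sim\bu'$.}

A disk bounded by $c$ splits $\HH_g$ into two handlebodies. Since $g\geq1$, one
of them has positive genus. The corresponding component $S$ of
$\T_g\setminus c$ contains a nonseparating meridian $b$, which we can choose
disjoint from all the $u_j$. Push the interior of $u_i$ slightly into $S$, and
let $u_i''$ be the band sum of this arc with $b$, along a band in $S$ that misses
the $u_j$. Let $\bu''$ be obtained from $\bu$ by replacing $u_i$ with $u_i''$.

The curve $u_i\cup u_i''$ is isotopic to $b$. The curve $u_i'\cup u_i''$ is
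isotopic to a band sum of $c$ and $b$, so it is a meridian. It is homologous to
$\pm b$, so it is nonseparating. Step~2 now gives $\bu\sim\bu''\sim\bu'$.
\end{proof}

\begin{rem}
The group $FP_n(\T_g)$ is generated by the $n$ twists $\iota_i^2$ and by $2gn$
arc slides (see \cite{BG} and \cite[Section 3]{BC}). Thus $P\Hil_n^g$ is
generated by $(3g+1)n$ elements. In the language of \cite{BC}, one can take for
$x_{i,k}$ the admissible slide of the $k$-th meridian disk around the single
puncture $P_{i,1}$.
\end{rem}

We turn to the whole group. Choose $1$-annuli $U_1,W_1,\ldots,U_g,W_g$ with the
following two properties. The core of $U_k$ is isotopic to $b_k$. The group
$\pi_1(\T_g\setminus(a_2\cup\cdots\cup a_n))$, based at the midpoint of $a_1$, is
generated by the $2g$ cores and by loops contained in $D$. The usual meridians and
longitudes of the handles, dragged to $a_1$, provide such annuli. We put
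$$x_k=x_{U_k},\qquad l_k=x_{W_k}x'_{W_k},\qquad
\rho=\iota_1\lambda_1\cdots\lambda_{n-1}.$$

\begin{thm}\label{full}
Let $g,n\geq1$. The group $\Hil_n^g$ is generated by
\begin{itemize}
\item[(1)] $\rho$ and, if $n\geq2$, $\lambda_1$;
\item[(2)] the arc slides $l_1,\ldots,l_g$;
\item[(3)] the endpoint slides $x_1,\ldots,x_g$.
\end{itemize}
If $g\geq2$, the least number of generators of $\Hil_n^g$ is $2g+1$ for $n=1$ and
$2g+2$ for $n\geq2$.
\end{thm}

\begin{proof}
Let $G\subset\Hil_n^g$ be generated by the listed elements. For
$1\leq j\leq n-2$, the product $\lambda_1\cdots\lambda_{n-1}$ conjugates
$\lambda_j$ to $\lambda_{j+1}$, and $\iota_1$ commutes with $\lambda_{j+1}$. So
$\rho\lambda_j\rho^{-1}=\lambda_{j+1}$. Therefore $G$ contains all the
$\lambda_j$, hence $\iota_1$, hence all the $\iota_i$. By \eqref{annulus} it also
contains the arc slides $m_k=x_{U_k}x'_{U_k}$.

Let $S$ be the subgroup of $\ker\Omega$ that permutes the arcs $a_i$. Collapsing
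each $a_i$ to a point maps $S$ to $\ker(\MCG_n(\T_g)\to\MCG(\T_g))$, which is a
quotient of $\B_n(\T_g)$. An element that maps trivially has a representative
supported in small disks around the $a_i$, so it is a product of powers of the
$\iota_i$. By the Fadell--Neuwirth sequences, the pure braid group of $\T_g$ is
generated by braids in which only one point moves. Up to conjugation by braids in
$D$, this point is the first one. Hence $\B_n(\T_g)$ is generated by the braids in
$D$ and the pushes of the first point along the cores of the $U_k$ and $W_k$. In
other words, the images of the $\lambda_j$, $m_k$ and $l_k$ generate the target.
Thus $S\subset G$, and in particular $FP_n(\T_g)\subset G$.

Let $h$ be a product of exchanges that takes $a_1$ to $a_i$. Then $h(U_k)$ is an
$i$-annulus with core isotopic to $b_k$, and $x_{h(U_k)}=hx_kh^{-1}\in G$. By
Theorem~\ref{pure}, $G$ contains $P\Hil_n^g$. So $G=\Hil_n^g$.

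Now let $g\geq2$, so that $\Hil_n^g\subset\B_{2n}(\T_g)$. The sum of the strands
of a braid is a $1$-cycle on $\T_g$, and this defines a homomorphism
$\omega\colon\Hil_n^g\to H_1(\T_g;\Z)$. It kills $\iota_1$ and $\lambda_1$. Up to
sign, it sends $x_k$ to the core of $U_k$ and $l_k$ to twice the core of $W_k$.
So its image is isomorphic to $\Z^{2g}$. The parities of the permutations induced
on the $2n$ punctures and on the $n$ arcs $A_i$ give a homomorphism to
$(\Z/2)^2$, with $\iota_1\mapsto(1,0)$ and $\lambda_1\mapsto(0,1)$. Consequently
$\Hil_1^g$ maps onto $\Z^{2g}\oplus\Z/2$, and $\Hil_n^g$ maps onto
$\Z^{2g}\oplus(\Z/2)^2$ if $n\geq2$. This gives the lower bounds.
\end{proof}

\section{The second homology of $P\Hil_n^g$}\label{homology}

In this section $g\geq2$. Let $\pi=\pi_1(\T_g)$ and $F=\pi_1(\HH_g)$, where all
base points on $a_1$ are identified along $a_1$. Let $\varphi\colon\pi\to F$ be
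induced by the inclusion. An element $h\in K$ acts on $\pi_1(\T_g,P_{1,r})$, for
$r=1,2$, as conjugation by an element $\gamma_r(h)\in\pi$. Since $\pi$ has trivial
center, $\gamma_1$ and $\gamma_2$ are well defined homomorphisms. Up to a fixed
convention on directions, $\gamma_r(h)$ is the loop traced by $P_{1,r}$.

\begin{prop}\label{fiber}
On $P\Hil_n^g$ we have $\varphi\gamma_1=\varphi\gamma_2$.
\end{prop}

\begin{proof}
The arcs $a_1$ and $A_1$ are homotopic, so they give the same identification of
$\pi_1(\HH_g,P_{1,1})$ with $\pi_1(\HH_g,P_{1,2})$. An extension of
$h\in P\Hil_n^g$ that preserves $A_1$ commutes with this identification. So
$\varphi\gamma_1(h)$ and $\varphi\gamma_2(h)$ define the same inner automorphism
of $F$, and $F$ has trivial center.
\end{proof}

Thus $P\Hil_n^g$ maps to the fiber product of two copies of $\pi$ over $F$. Fiber
products of free or surface groups are a classical source of groups that are not
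finitely presented \cite{BR,BHMS}, and this suggests the theorem below. However, a
finitely presented group can have such a quotient. We therefore construct cocycles
and cycles directly on $P\Hil_n^g$.

Let $\widetilde\HH$ be the universal cover of $\HH_g$ and $\widetilde\T$ its
boundary. Then $\pi_1(\widetilde\T)=\ker\varphi$. As $\widetilde\HH$ is
contractible, we have an $F$-module
$$M=(\ker\varphi)^{\mathrm{ab}}=H_1(\widetilde\T;\Z)
\cong H_2(\widetilde\HH,\widetilde\T;\Z).$$
Given $w\in F\setminus\{1\}$, represent its conjugacy class by an oriented simple
closed curve in the interior of $\HH_g$. The preimage of this curve in
$\widetilde\HH$ is a locally finite, $F$-invariant family $\mathcal L_w$ of
oriented proper lines. A class $v\in M$, seen as a compact relative $2$-cycle, has
an intersection number $v\cdot\ell$ with each $\ell\in\mathcal L_w$, and only
finitely many of these numbers are nonzero. So
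$$\beta_w(v,v')=\sum_{\ell\in\mathcal L_w}(v\cdot\ell)(v'\cdot\ell)$$
is an $F$-invariant bilinear form on $M$. It does not depend on the chosen curve,
because a free homotopy lifts to proper homotopies of the lines.

\begin{prop}\label{cocycle}
For each $w\in F\setminus\{1\}$ there is a class $\kappa_w\in H^2(P\Hil_n^g;\Z)$,
and for each properly embedded disk $E\subset\HH_g$ there is a class
$\zeta_E\in H_2(P\Hil_n^g;\Z)$, with the following property. If $w$ is represented
by a curve that crosses $E$ in exactly $q$ points, all with the same sign, then
$\langle\kappa_w,\zeta_E\rangle=q$.
\end{prop}

\begin{proof}
Write $\theta\colon P\Hil_n^g\to F$ for the homomorphism of
Proposition~\ref{fiber}. Since $F$ is free, $\varphi$ has a homomorphic section
$s\colon F\to\pi$. For $r=1,2$ put
$$d_r(h)=\bigl[\gamma_r(h)\,s(\theta(h))^{-1}\bigr]\in M .$$
Then $d_r(hh')=d_r(h)+\theta(h)d_r(h')$, that is, $d_1$ and $d_2$ are
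$1$-cocycles with values in $M$. Since $\beta_w$ is invariant, their cup product
$$(h,h')\longmapsto\beta_w\bigl(d_1(h),\theta(h)d_2(h')\bigr)$$
is a $2$-cocycle with values in $\Z$. Let $\kappa_w$ be its class.

Choose a $1$-annulus $U$ with core isotopic to $\partial E$. By
Proposition~\ref{endpoint}, $x=x_U$ and $x'=x'_U$ are commuting elements of
$P\Hil_n^g$. So $[x|x']-[x'|x]$ is a $2$-cycle of the bar complex; let $\zeta_E$
be its class. Let $u\in\ker\varphi$ be the class of the suitably oriented core of
$U$. Then
$$\gamma_1(x)=\gamma_2(x')=u,\qquad \gamma_2(x)=\gamma_1(x')=1 .$$
Hence $\theta(x)=\theta(x')=1$, $d_1(x)=d_2(x')=[u]$ and $d_2(x)=d_1(x')=0$. It
follows that $\langle\kappa_w,\zeta_E\rangle=\beta_w([u],[u])$.

The class $[u]$ is represented by a lift $\widetilde E$ of $E$. This lift meets
the lines of $\mathcal L_w$ in $q$ points altogether, all with the same sign. Since
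$\widetilde E$ separates $\widetilde\HH$, consecutive crossings along a single line
would have opposite signs. So the $q$ points lie on $q$ different lines, and
$\beta_w([u],[u])=q$.
\end{proof}

\begin{thm}\label{notfp}
Let $g\geq2$ and $n\geq1$. Then $H_2(P\Hil_n^g;\mathbb Q)$ has infinite dimension.
Hence $P\Hil_n^g$ and $\Hil_n^g$ are not of type $FP_2$, and in particular they
are not finitely presented.
\end{thm}

\begin{proof}
Let $z_1,\ldots,z_g$ be a basis of $F$ dual to disks bounded by $b_1,\ldots,b_g$.
The automorphism that sends $z_2$ to $z_2z_1$ and fixes the other generators is
induced by a homeomorphism of $\HH_g$, which slides one foot of the second handle
over the first. So, for every $k\in\Z$, the basis
$z_1,\,z_2z_1^k,\,z_3,\ldots,z_g$ is also dual to a system of disks. Let $E_k$ be
the disk of this system dual to $z_1$. For $j\in\Z$, the element
$$w_j=z_2z_1^j=(z_2z_1^k)\,z_1^{\,j-k}$$
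is represented by a curve that crosses $E_k$ in $|j-k|$ points, all with the same
sign. By Proposition~\ref{cocycle},
$\langle\kappa_{w_j},\zeta_{E_k}\rangle=|j-k|$. Therefore
$$\langle\kappa_{w_{j+1}}-2\kappa_{w_j}+\kappa_{w_{j-1}},\,\zeta_{E_k}\rangle=
\begin{cases}2&\text{if } j=k,\\ 0&\text{if } j\neq k,\end{cases}$$
and the classes $\zeta_{E_k}$, $k\in\Z$, are linearly independent over
$\mathbb Q$. A group of type $FP_2$ has finitely generated second homology, and
its subgroups of finite index are again of type $FP_2$. The theorem follows.
\end{proof}

\section{The genus one case}\label{torus}

To treat $g=1$ we let $P\Hil_n^1$ act on a contractible complex. The construction
works for every $g\geq1$; the genus matters only when we study orbits and
stabilizers.

The vertices of the \emph{disk complex} of $V$ are the isotopy classes of
essential disks, and its simplices are the sets of classes with disjoint
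representatives. The \emph{arc complex} of the punctured surface $\T_g$ is defined
in the same way, using essential arcs with endpoints at the punctures and with
disjoint interiors. Both are flag complexes. Let $Y$ be the full subcomplex of the
disk complex spanned by the bridge disks.

\begin{prop}\label{identify}
Taking shadows identifies $Y$ with a full subcomplex of the arc complex, which is
invariant under $P\Hil_n^g$.
\end{prop}

\begin{proof}
A disk in $V$ is determined up to isotopy by its boundary, and disks with disjoint
boundaries can be made disjoint. Moreover, the boundaries of any two disks have
algebraic intersection number zero.

If two bridge disks have isotopic shadows, their boundaries differ by the $k$-th
power of the Dehn twist along some $e_i$. Their algebraic intersection number is
then $\pm k$, so $k=0$ and the disks are isotopic. If the shadows have disjoint
interiors, the boundaries can be made disjoint outside the annuli $R_j$. For disks
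of different colors, they are then disjoint. For disks of the same color $i$, they
meet $R_i$ in two spanning arcs. After an isotopy rel endpoints, all crossings of
these arcs have the same sign, so there are none. Hence $Y$ embeds as a full
subcomplex.

Its vertices are the arcs that cobound with some $A_i$ a disk missing the other
$A_j$. This condition is invariant under $P\Hil_n^g$.
\end{proof}

We will use the following criterion of Cho, whose proof builds on work of
McCullough.

\begin{thm}[{\cite[Theorem 4.2]{Cho}}]\label{cho}
Let $L$ be a nonempty full subcomplex of the disk complex of a handlebody of genus
at least two. Assume that the following holds whenever $E,E'$ are intersecting
disks, in minimal position, that represent vertices of $L$, and $C\subset E'$ is a
subdisk cut off by an outermost arc of $E\cap E'$: at least one of the two disks
obtained by surgery on $E$ along $C$ represents a vertex of $L$. Then $L$ is
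contractible.
\end{thm}

Let $Q_m$ be the poset of the simplices of $Y$ whose set of colors is exactly
$\{1,\ldots,m\}$. The poset $Q_0$ consists of the empty simplex.

\begin{prop}\label{contractible}
The order complex of $Q_n$ is contractible.
\end{prop}

\begin{proof}
Let $1\leq m\leq n$ and $\tau\in Q_{m-1}$. Let $L(\tau)$ be the full subcomplex of
$Y$ spanned by the vertices of color $m$ that are adjacent to all vertices of
$\tau$. It is nonempty by Proposition~\ref{surgery}. Let $E,E',C$ be as in
Theorem~\ref{cho}. The minimal position of two curves is unique up to ambient
isotopy. Using geodesic representatives, we may therefore assume that
$\partial E$ and $\partial E'$ cross $e$ once each, at different points, and miss
the boundaries of the disks of $\tau$. Then $C$ meets $e$ at most once, and only
in $e_m$, while exactly one of the two halves of $E$ meets $e$. So one of the two
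surgered disks is a bridge disk of color $m$. Its boundary misses the boundaries
of the disks of $\tau$. By Theorem~\ref{cho}, $L(\tau)$ is contractible.

Let $p\colon Q_m\to Q_{m-1}$ delete the vertices of color $m$. On the fiber
$\{\eta\in Q_m: p(\eta)\supset\tau\}$ consider the map
$\eta\mapsto\tau\cup(\eta\setminus p(\eta))$. It is an order preserving retraction
that sends each $\eta$ to a face of $\eta$, so it is a homotopy equivalence onto
its image. The image is isomorphic to the poset of nonempty simplices of
$L(\tau)$. Thus all these fibers are contractible, and Quillen's fiber lemma
\cite[Proposition 1.6]{Q} says that $p$ is a homotopy equivalence. Since $Q_0$ is
a point, the result follows by induction on $m$.
\end{proof}

\begin{thm}\label{genusone}
For every $n\geq1$ the groups $P\Hil_n^1$ and $\Hil_n^1$ are of type $F_\infty$.
\end{thm}

\begin{proof}
We use Brown's criterion: a group that acts on a contractible simplicial complex,
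with finitely many orbits of simplices and with simplex stabilizers of type
$F_\infty$, is of type $F_\infty$. This property is also preserved by extensions,
by retracts, and by passing to subgroups or overgroups of finite index; see
\cite{Br,Ge}. Mapping class groups of compact surfaces have it \cite{I}. We apply
the criterion to the action of $P\Hil_n^1$ on the order complex of $Q_n$.

Every $\tau\in Q_n$ contains a shadow system, which is $h_0(\ba)$ for some
$h_0\in P\Hil_n^1$. If $h\in K$ and $h(\tau)\in Q_n$, then $hh_0(\ba)$ is a shadow
system too, and so $h\in P\Hil_n^1$ by Proposition~\ref{member}(2). Hence we may
compute orbits and stabilizers using $K$.

Let $Z_\tau$ be the subgroup of $\PMCG_{2n}(\T_1)$ that fixes every vertex of
$\tau$. The stabilizer in $P\Hil_n^1$ of a chain with largest element $\tau$
contains $Z_\tau\cap K$ with finite index. So it is enough to prove that each
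$Z_\tau\cap K$ is of type $F_\infty$, and that $Q_n$ meets finitely many
$K$-orbits.

Let $\Gamma\subset\T_1$ be the graph formed by the arcs of $\tau$. It has $n$
components, each containing two punctures, and all its loops are null-homotopic in
$\HH_1$. Let $S_0,\ldots,S_t$ be the components of the complement of an open
regular neighborhood of $\Gamma$. Every element of $Z_\tau$ has a representative
that is the identity on this neighborhood, and
$$Z_\tau\cong\MCG(S_0)\times\cdots\times\MCG(S_t),$$
where mapping classes are taken rel boundary. The map from the product is
injective because every component of the neighborhood contains two punctures
\cite{PR}. In particular $Z_\tau$ is of type $F_\infty$. There are two cases.

\medskip\noindent
\emph{(a) All loops of $\Gamma$ are null-homotopic in $\T_1$.} Then $\Gamma$ lies
in a disk. One of the surfaces, say $S_0$, is the torus with $r\geq1$ disks
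removed, and the others lie in those disks. So $\Omega(Z_\tau)=\MCG(\T_1)$ and
$$Z_\tau\cap K\cong\ker\bigl(\MCG(S_0)\to\MCG(\T_1)\bigr)\times
\prod_{j\geq1}\MCG(S_j).$$
The first factor is an extension of $\ker(\PMCG_r(\T_1)\to\MCG(\T_1))$ by $\Z^r$.
By the Birman exact sequences and the isomorphism $\PMCG_1(\T_1)\cong\MCG(\T_1)$,
this last kernel is an iterated extension of finitely generated free groups. Hence
$Z_\tau\cap K$ is of type $F_\infty$.

\medskip\noindent
\emph{(b) Some simple cycle $c$ of $\Gamma$ is essential in $\T_1$.} Since $c$ is a
meridian, it is isotopic to $b_1$. Let $N$ be the component of the neighborhood of
$\Gamma$ that contains $c$. Suppose that all boundary curves of $N$ bound disks in
$\T_1$. These disks cannot contain $c$, so they form the complement of $N$, and
$\pi_1(N)\to\pi_1(\T_1)$ is onto. This is impossible, because $\pi_1(N)$ dies in
$\pi_1(\HH_1)$. So some boundary curve $b$ of $N$ is essential. It is disjoint from
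$c$, hence isotopic to $b_1$.

The Dehn twist $T_b$ is a central element of $Z_\tau$. Every element of $Z_\tau$
fixes the oriented curve $c$, so $\Omega(Z_\tau)$ is the infinite cyclic group
generated by $\Omega(T_b)=T_{b_1}$. Therefore
$Z_\tau=(Z_\tau\cap K)\times\langle T_b\rangle$. Being a retract of $Z_\tau$, the
group $Z_\tau\cap K$ is of type $F_\infty$.

\medskip
It remains to count orbits. By the classification of surfaces, $\PMCG_{2n}(\T_1)$
has finitely many orbits of simplices in the arc complex. Fix $\tau\in Q_n$, and
let $h\in\PMCG_{2n}(\T_1)$ satisfy $h(\tau)\in Q_n$. The $K$-orbit of $h(\tau)$
depends only on the coset $\Omega(h)\Omega(Z_\tau)$. In case (a) there is only one
coset. In case (b), $h(c)$ is again a meridian, so $\Omega(h)$ preserves the
unoriented curve $b_1$. The stabilizer of this curve in
$\MCG(\T_1)=\mathrm{SL}_2(\Z)$ contains $\langle T_{b_1}\rangle$ with index two, so
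there are at most two cosets. Thus $Q_n$ meets finitely many $K$-orbits.
\end{proof}

In genus zero both groups are finitely presented, by \cite{T,T2} and
\cite[Section 2]{BC}. Together with Theorems~\ref{full}, \ref{notfp}
and~\ref{genusone}, this covers every genus.

\begin{cor}
Let $g\geq0$ and $n\geq1$. The groups $\Hil_n^g$ and $P\Hil_n^g$ are finitely
generated. Each of them is finitely presented if and only if $g\leq1$.
\end{cor}

\section{Unknotted arcs and Goeritz groups}\label{goeritz}

Let $\Sigma$ be a genus $g+1$ Heegaard surface of $\HH_g$. The \emph{Goeritz group}
$G(\HH_g,\Sigma)$ is the group of those components of $\Diff(\HH_g,\Sigma)$ that
lie in the identity component of $\Diff(\HH_g)$. Let $\mathrm{Unk}(\HH_g)$ be the
space of unknotted, properly embedded arcs in $\HH_g$. For $g\geq2$, Scharlemann
proved that $G(\HH_g,\Sigma)\cong\pi_1(\mathrm{Unk}(\HH_g))$
\cite[Theorem 5.1]{S}, and that this group is generated by $4g+1$ elements.

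\begin{cor}
Let $g\geq2$. The least number of generators of $G(\HH_g,\Sigma)$ is $2g+1$, and
this group is not finitely presented.
\end{cor}

\begin{proof}
For $g\geq2$ the identity component of $\Diff(\HH_g)$ is contractible
\cite{EE,Ha,Ha2}. Hence the fibration
$\Diff(\HH_g,A_1)\to\Diff(\HH_g)\to\mathrm{Unk}(\HH_g)$ identifies
$\pi_1(\mathrm{Unk}(\HH_g))$ with the kernel of
$\pi_0\Diff(\HH_g,A_1)\to\pi_0\Diff(\HH_g)$. Restriction to the boundary is an
isomorphism from this kernel to $\Hil_1^g$ \cite[Section 2]{BC}. Now apply
Theorems~\ref{full} and~\ref{notfp}.
\end{proof}

\end{document}
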